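\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathfrak{X}}
\def\E{\mathcal{E}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\eps{\epsilon}
\def\dt{\,\frac{d\theta}{2\pi}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Opd}{OP}
\DeclareMathOperator{\var}{var}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal $L^2$ bounds on homogeneous trees]
{Optimal $L^2$ bounds for pseudo-differential operators on homogeneous trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity of the symbol that guarantees $L^2$ boundedness of
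a pseudo-differential operator on a homogeneous tree. With regularity of order
$\alpha$ in the boundary variable and $\beta$ in the spectral variable, the
necessary and sufficient condition is $1/\alpha+1/(2\beta)<1$. Le~Masson's
estimate corresponds to $\alpha=\beta=4$. More generally, we compute up to
absolute constants the largest operator norm compatible with two arbitrary
moduli of continuity. We also treat symbols with jumps in the spectral variable,
find the exact range for double symbols, and extend the adjoint and product
formulas to the optimal range.
\end{abstract}

\maketitle

\section{Introduction}
Pseudo-differential operators on the $(q+1)$-homogeneous tree $\T$, $q\geq2$,
were introduced by Le~Masson (\cite{LM14}), on the model of Zelditch's calculus
for hyperbolic surfaces (\cite{Zel86}). They were then used in the study of
quantum ergodicity on large regular graphs (\cite{ALM15}). A symbol is a
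function $a(x,\omega,\theta)$ of a vertex $x$, a point $\omega$ of the boundary
$\Omega$, and a spectral parameter $\theta\in[0,\pi]$. Its regularity can be
measured by
\begin{equation}\label{e:norm}
 \|a\|_{\alpha,\beta}=\sup_{x,k}\,(1+k)^\alpha\|(a-\E_k^xa)(x,\cdot,\cdot)\|_\infty
 +\sup_{x,\omega}\|a(x,\omega,\cdot)\|_{C^\beta[0,\pi]},
\end{equation}
where $\E^x_k$ averages over boundary points whose rays from $x$ share their
first $k$ edges. The continuity theorem of \cite{LM14} (Theorems 1.1 and 5.1
there) is the inequality $\|\Op(a)\|\leq C\|a\|_{4,4}$ on $L^2(\T)$, for smooth
symbols vanishing to infinite order at $\theta=0$ and $\theta=\pi$. It is
deduced from a pointwise bound on the kernel.

We know of no later improvement of this inequality. The $L^2$ criterion of
\cite{Mon21} requires decay in $x$ and gives Hilbert--Schmidt operators. Rana and
Rano (\cite{RR23}) prove $L^p$ bounds, $p\neq2$, for symbols that are independent
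of $\omega$ and holomorphic in a strip. For $p<2$ they compare the tree with
$\Z$, as Celotto, Meda and Wr\'obel (\cite{CMW19}) had done for multipliers. On
$\R^n$, for symbols that are rough in space, the critical number of derivatives
in frequency is $n/2$ (see \cite{Ste10}).

Our purpose is to find the exact threshold on the tree, where the regularities
in $\omega$ and in $\theta$ turn out to trade against each other. No condition
at $\theta=0,\pi$ will be imposed. Optimality always refers to a class of
symbols, and not to an individual symbol.

Sections \ref{s:harmonic} and \ref{s:operators} contain the notation and the
definitions. In section \ref{s:reduction} we reduce the problem, in both
directions, to maximal inequalities on $\Z$. From this we derive in section
\ref{s:continuity} the exact range of exponents.

\begin{thm}\label{t:holder}
Let $\alpha,\beta>0$. The operator $\Op(a)$ is bounded on $L^2(\T)$ for every
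symbol with $\|a\|_{\alpha,\beta}<\infty$ if and only if
\[ \kappa:=1-\frac1\alpha-\frac1{2\beta}>0. \]
In this case
\[ \|\Op(a)\|\leq C_{\alpha,\beta}\,\|a\|_\infty^{\kappa}\,\|a\|_{\alpha,\beta}^{1-\kappa}, \]
and $\kappa$ cannot be replaced by a larger exponent.
\end{thm}

There is also a two-sided estimate for arbitrary moduli. Let $\eta=(\eta_k)$ and
$\delta=(\delta_l)$ be nonincreasing sequences of nonnegative numbers. In the
class $S(\eta,\delta)$ we ask that $|a|\leq\eta_0$, that
$|a-\E_k^xa|\leq\eta_k$, and that the functions $a(x,\omega,\cdot)$ lie within
$\delta_l$ of a common space of dimension $l$. In the class $S_\psi(\eta)$ the
last condition is replaced by a modulus of continuity $\psi$ in $\theta$ (see
definition \ref{d:classes}).

\begin{thm}\label{t:main}
Let
\[ \Sigma(\eta,\delta)=\sum_{k,l\geq0}\frac{\min(\eta_k,\delta_l)}{\sqrt{l+1}}\in[0,\infty]. \]
There is an absolute constant $C$, independent of $q$, such that
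\[ C^{-1}\,\Sigma(\eta,\delta)\leq\sup_{a\in S(\eta,\delta)}\|\Op(a)\|\leq C\,\Sigma(\eta,\delta). \]
If the series diverges, the class contains a symbol whose operator is unbounded.
The same statements hold for $S_\psi(\eta)$, with $\delta_l=\psi(1/(l+1))$.
\end{thm}

The reduction applies to symbols with jumps in $\theta$ as well. Let $V^p$ be
the space of functions of finite $p$-variation on $[0,\pi]$, and let
$S_{V^p}(\eta)$ be the class of symbols that have modulus of continuity $\eta$
as functions of $\omega$ with values in $V^p$.

\begin{thm}\label{t:variation}
Let $1\leq p<\infty$ and $\eta_0>0$. The operator $\Op(a)$ is bounded for every
$a\in S_{V^p}(\eta)$ if and only if $p<2$ and $\sum_k\eta_k<\infty$. Moreover,
the spectral projections of the Laplacian $\Delta$ of the tree satisfy
\[ \Big\|\sup_{t\in\R}\big|\mathbf 1_{(-\infty,t]}(\Delta)u\big|\Big\|_2\leq C\|u\|_2 \]
with an absolute constant $C$.
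\end{thm}

This theorem, unlike the others, relies on the variation norm Carleson theorem
of \cite{OSTTW12}.

Theorem 5.1 of \cite{LM14} also covers the operators $\Opd(c)$ associated with
double symbols $c(x,y,\omega,\theta)$. In section \ref{s:double} we show that
their optimal range is strictly smaller.

\begin{thm}\label{t:double}
Let $\alpha,\beta>0$. The operator $\Opd(c)$ is bounded for every double symbol
with $\|c\|_{\alpha,\beta}<\infty$ if and only if
\[ \frac2\alpha+\frac1\beta<1\quad\text{and}\quad\frac1\alpha+\frac2\beta<1. \]
In this case $\|\Opd(c)\|\leq C\|c\|_{\alpha,\beta}$.
\end{thm}

When $\alpha=\beta$, the critical order is thus $3/2$ for symbols and $3$ for
double symbols.

Lastly, in section \ref{s:adjoint}, we extend the adjoint and product formulas
(\cite[Theorems 1.2 and 1.3]{LM14}) to the whole range of theorem
\ref{t:holder}. Only the symbol itself has to vary slowly in $x$: nothing is
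asked of mixed differences.

\begin{thm}\label{t:calculus}
Suppose that $\kappa>0$, that $\|a\|_{\alpha,\beta},\|b\|_{\alpha,\beta}\leq1$,
and that $|b(x,\omega,\theta)-b(y,\omega,\theta)|\leq\eps\,d(x,y)$ with
$0<\eps\leq1$. Then
\[ \|\Op(b)^*-\Op(\overline b)\|+\|\Op(a)\Op(b)-\Op(ab)\|\leq C\eps^{\kappa/22}. \]
\end{thm}

We do not claim that the power of $\eps$ is optimal.

\section{Harmonic analysis on the tree}\label{s:harmonic}
The facts in the first two subsections are standard; see \cite{FTN91,CMS98} or
\cite[Section 2]{LM14}. We write $\N=\{0,1,\ldots\}$.

\subsection{The boundary}
Fix an origin $o\in\T$, and let $[x,\omega)$ be the ray from $x\in\T$ to
$\omega\in\Omega$. The cylinder $\Omega_k(x,\omega)$ consists of the $\omega'$
such that $[x,\omega')$ and $[x,\omega)$ share at least $k$ edges. The
probability measure $\nu_x$ gives equal mass to all such cylinders of a given
length $k$, and $\E_k^x$ is the $\nu_x$-average over them. We put $\nu=\nu_o$.
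The height $h_\omega:\T\to\Z$ vanishes at $o$ and increases by one along each
edge pointing to $\omega$. One has $d\nu_x=q^{h_\omega(x)}d\nu$.

If $d(x,y)=n$ and $0\leq j\leq n$, let $E_j(x,y)$ be the set of $\omega$ such
that $[x,\omega)$ and $[x,y]$ share exactly $j$ edges. Then
\begin{equation}\label{e:Ej}
 h_\omega(y)-h_\omega(x)=2j-n\ \text{ on }E_j(x,y),\qquad
 \tfrac13\leq q^j\nu_x(E_j(x,y))\leq1.
\end{equation}

\subsection{The Fourier-Helgason transform}
Our spectral variable is $\theta=s\log q$, where $s$ is that of \cite{LM14}. Put
\[ z=q^{1/2}e^{i\theta},\qquad w(\theta)=\frac{1-e^{2i\theta}}{1-q^{-1}e^{2i\theta}},
 \qquad d\mu=\frac{q+1}q|w(\theta)|^2\dt. \]
On $[0,\pi]$ we have $\sin\theta\leq|w(\theta)|\leq2$. The Plancherel measure
$\mu$ has mass one on $[0,\pi]$. It is twice the measure of \cite{LM14}, so that
$\Op(1)$ will be the identity.

By the Plancherel theorem, the transform
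$\hat u(\omega,\theta)=\sum_yu(y)z^{h_\omega(y)}$ extends to a unitary map from
$L^2(\T)$ onto $L^2(\Omega\times[0,\pi],\nu\otimes\mu)$. It turns $\Delta$, the
average over neighbours, into multiplication by $\frac{2\sqrt q}{q+1}\cos\theta$.
The explicit formula for the spherical functions reads, with $n=d(x,y)$,
\begin{equation}\label{e:spherical}
 \Big(\int_\Omega z^{h_\omega(y)-h_\omega(x)}d\nu_x\Big)d\mu
 =q^{-n/2}\big(w(\theta)e^{in\theta}+w(-\theta)e^{-in\theta}\big)\dt.
\end{equation}

\subsection{Coordinates based at a boundary point}
Fix $\omega_0\in\Omega$ and write $h=h_{\omega_0}$,
$\Omega^*=\Omega\setminus\{\omega_0\}$ and $[x,\omega_0)=(x,x_1,x_2,\ldots)$. We
call $x$ a descendant of each $x_k$. Let $I_x$ be the set of $\omega\in\Omega^*$
such that the geodesic $(\omega,\omega_0)$ passes through $x$. The sets
\[ A_0(x)=I_x,\qquad A_k(x)=I_{x_k}\setminus I_{x_{k-1}}\quad(k\geq1) \]
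partition $\Omega^*$, and
$A_k(x)=\Omega_k(x,\omega_0)\setminus\Omega_{k+1}(x,\omega_0)$.

The number $g(\omega)=h_\omega(v)+h(v)$ is the same for all vertices $v$ of
$(\omega,\omega_0)$. Taking $v=x_k$ gives
\begin{equation}\label{e:height}
 h_\omega(x)=g(\omega)-h(x)-2k\qquad(\omega\in A_k(x)).
\end{equation}
Define $d\lambda=\frac{q+1}q\,q^{g}\,d\nu$ on $\Omega^*$. On $I_x$ this measure
equals $\frac{q+1}q\,q^{h(x)}d\nu_x$, so $\lambda(I_x)=q^{h(x)}$.

We denote by $P_n$ the conditional expectation, for $\lambda$, on the partition
$\{I_x:h(x)=n\}$. Since $P_nP_m=P_{\max(n,m)}$, the operators $Q_m=P_{m-1}-P_m$
are mutually orthogonal projections. The product $P_nQ_m$ equals $Q_m$ if $m>n$
and $0$ otherwise.

Finally let $H=L^2([0,\pi],\frac{d\theta}{2\pi})$ and
\begin{equation}\label{e:F}
 F(\omega,\theta)=\overline{w(\theta)}\,z^{-g(\omega)}\,\hat u(\omega,\theta).
\end{equation}
As $|F|^2d\lambda\dt=|\hat u|^2d\nu\,d\mu$, the map $u\mapsto F$ is unitary from
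$L^2(\T)$ onto $L^2(\Omega^*,\lambda;H)$.

\section{Operators and classes of symbols}\label{s:operators}

\subsection{Definitions}
A \emph{double symbol} is a bounded Borel function $c(x,y,\omega,\theta)$.
Following \cite{LM14}, $\Opd(c)$ is the operator with kernel
\[ K_c(x,y)=\int_\Omega\int_0^\pi z^{h_\omega(y)-h_\omega(x)}c(x,y,\omega,\theta)\,d\mu\,d\nu_x. \]
The norm $\|c\|_{\alpha,\beta}$ is given by \eqref{e:norm}, with additional
suprema over $y$. There $C^\beta$ is the H\"older space, or the space of $\beta$
times continuously differentiable functions if $\beta$ is an integer.

A \emph{symbol} $a$ is a double symbol independent of $y$, and we then write
$\Op(a)$. In this case
\begin{equation}\label{e:Op}
 \Op(a)u(x)=\int_\Omega\int_0^\pi\overline z^{\,h_\omega(x)}a(x,\omega,\theta)\,\hat u(\omega,\theta)\,d\mu\,d\nu.
\end{equation}
For each $x$ this is a continuous linear form in $u\in L^2(\T)$. By Fatou's
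lemma, the norm $\|\Op(a)\|\in[0,\infty]$ is the same whether it is computed on
finitely supported functions or on all of $L^2(\T)$.

Let $\mathcal L^\infty$ be the space of bounded Borel functions on $[0,\pi]$,
with the supremum norm. A set $B\subset\mathcal L^\infty$ has (Kolmogorov)
\emph{widths at most $\delta$} if for every $l\in\N$ there is a subspace $W_l$,
of dimension at most $l$, such that $\operatorname{dist}(b,W_l)\leq\delta_l$ for
all $b\in B$.

\begin{defn}\label{d:classes}
Let $\eta,\delta$ be nonincreasing sequences in $[0,\infty)$, and consider the
condition
\begin{equation}\label{e:eta}
 |a|\leq\eta_0,\qquad|(a-\E_k^xa)(x,\omega,\theta)|\leq\eta_k\quad(k\in\N).
\end{equation}
\begin{enumerate}
\item $S(\eta,\delta)$ is the set of symbols satisfying \eqref{e:eta} for which
$\{a(x,\omega,\cdot):x\in\T,\omega\in\Omega\}$ has widths at most $\delta$.
\item Let $\psi$ be concave and nondecreasing on $[0,\infty)$, with $\psi(0)=0$.
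Then $S_\psi(\eta)$ is the set of symbols satisfying \eqref{e:eta},
$|a|\leq\psi(1)$ and
$|a(x,\omega,\theta)-a(x,\omega,\theta')|\leq\psi(|\theta-\theta'|)$.
\item Let $X\subset\mathcal L^\infty$ be a normed space containing the constants,
with $\|\cdot\|_\infty\leq\|\cdot\|_X$. Then $S_X(\eta)$ is the set of symbols
with $\|a(x,\omega,\cdot)\|_X\leq\eta_0$ and
\[ \|a(x,\omega,\cdot)-a(x,\omega',\cdot)\|_X\leq\eta_k\qquad(\omega'\in\Omega_k(x,\omega)). \]
\end{enumerate}
\end{defn}

\subsection{First properties}
\begin{rem}\label{r:osc}
The quantity $\|(a-\E^x_ka)(x,\cdot,\theta)\|_\infty$ and the largest oscillation
of $a(x,\cdot,\theta)$ on a cylinder $\Omega_k(x,\omega)$ agree within a factor
$2$. In particular
$\|ab\|_{\alpha,\beta}\leq C\|a\|_{\alpha,\beta}\|b\|_{\alpha,\beta}$.
\end{rem}

\begin{rem}\label{r:glue}
Consider one of the classes above, with the spaces $W_l$ fixed in the first
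case, or a ball for the norm \eqref{e:norm}. Suppose that it contains symbols
$a_j$, finitely supported in $x$, with $\|\Op(a_j)\|\to\infty$. Then it contains
a symbol whose operator is unbounded. Indeed, the class and the quantization are
invariant under automorphisms of $\T$, so we can make the supports disjoint. The
class imposes its conditions at each vertex separately, so it contains
$a=\sum a_j$. Restricting $\Op(a)u$ to the support of $a_j$ shows that
$\|\Op(a)\|\geq\|\Op(a_j)\|$.
\end{rem}

\begin{lem}
Let $u$ and $F$ be related by \eqref{e:F}, and let $n=h(x)$. Then
\begin{equation}\label{e:formula}
 \Op(a)u(x)=\sum_{k\geq0}q^{-n/2-k}\int_{A_k(x)}\int_0^\pi
 a(x,\omega,\theta)\,e^{i(n+2k)\theta}\,w(\theta)F(\omega,\theta)\dt\,d\lambda.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{e:height}, on $A_k(x)$ we have
\[ \overline z^{\,h_\omega(x)}\hat u\,d\mu\,d\nu
 =\overline z^{\,g-n-2k}\,\frac{z^gF}{\overline w}\,\frac{q+1}q|w|^2\dt\,d\nu
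 =\overline z^{\,-n-2k}\,wF\dt\,d\lambda. \]
Insert this in the absolutely convergent integral \eqref{e:Op}.
\end{proof}

\section{Reduction to the integers}\label{s:reduction}
For a nonempty bounded set $B\subset\mathcal L^\infty$, $f\in H$ and $n\in\Z$,
put
\[ M_Bf(n)=\sup_{b\in B}\Big|\int_0^\pi b(\theta)f(\theta)e^{in\theta}\dt\Big|,
 \qquad\m(B)=\sup_{\|f\|_H\leq1}\|M_Bf\|_{\ell^2(\Z)}. \]
For a uniformly bounded sequence $\mathbf B=(B_k)_{k\in\N}$ of such sets, put
\[ \n(\mathbf B)=\sup_{\|f\|_H\leq1}\Big\|\sum_{k\geq0}M_{B_k}(wf)(\cdot+2k)\Big\|_{\ell^2(\Z)}
 \leq2\sum_{k\geq0}\m(B_k). \]
These quantities do not change if we make the sets \emph{balanced}, that is,
stable under multiplication by complex numbers of modulus at most one. Each map
$f\mapsto M_Bf(n)$ is a continuous seminorm on $H$, so no measurability question
arises below.

We call a symbol \emph{elementary} if it vanishes for $\omega=\omega_0$ and
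equals a function $b_{x,k}(\theta)$ for $\omega\in A_k(x)$, with $b_{x,k}=0$ for
all but finitely many $(x,k)$.

\begin{thm}\label{t:reduction}
Let $B$ and $B_k$, $k\in\N$, be balanced.
\begin{enumerate}
\item The supremum of $\|\Op(b)\|$, over symbols $b(x,\theta)$ with
$b(x,\cdot)\in B$, lies between $\m(B)$ and $2\m(B)$. For the lower bound,
symbols finitely supported in $x$ suffice.
\item The supremum of $\|\Op(a)\|$, over symbols with
$a(x,\omega,\cdot)\in B_k$ for $\omega\in A_k(x)$, lies between
$\frac12\n(\mathbf B)$ and $2\n(\mathbf B)$. For the lower bound, elementary
symbols suffice.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $G=\sum_{m\in\Z}e^{2im\theta}Q_mF$. By orthogonality $\|G\|\leq\|F\|$. If
$h(x)=n$, then on $I_x$ we have
\begin{align*}
 w\sum_{k\geq0}e^{2ik\theta}q^{-n-k}\int_{A_k(x)}F\,d\lambda
 &=w\Big(P_nF+\sum_{k\geq1}e^{2ik\theta}(P_{n+k}F-q^{-1}P_{n+k-1}F)\Big)\\
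 &=(1-e^{2i\theta})\sum_{k\geq0}e^{2ik\theta}P_{n+k}F\\
 &=P_nF-\sum_{k\geq1}e^{2ik\theta}Q_{n+k}F=P_nF-e^{-2in\theta}P_nG.
\end{align*}
The series converge absolutely in $H$, because
$\|P_mF(\omega)\|_H\leq q^{-m/2}\|F\|$. Hence \eqref{e:formula} becomes
\begin{equation}\label{e:radial}
 \Op(b)u(x)=q^{-n/2}\int_{I_x}\int_0^\pi b(x,\theta)
 \big(e^{in\theta}F-e^{-in\theta}G\big)\dt\,d\lambda.
\end{equation}
Since $\lambda(I_x)=q^n$, the Cauchy--Schwarz inequality gives
\[ |\Op(b)u(x)|^2\leq\int_{I_x}\big(M_B[F(\omega)](n)+M_B[G(\omega)](-n)\big)^2d\lambda(\omega). \]
Summing over the vertices of height $n$, and then over $n$, we get
$\|\Op(b)u\|\leq\m(B)(\|F\|+\|G\|)\leq2\m(B)\|u\|$.

For the lower bound, fix a unit vector $f\in H$, functions $b_j\in B$ for
$|j|\leq R$, and an integer $N>R$. The set $I_o$ is the union of $q$ sets $I_y$
with $h(y)=-1$. Let $\varphi$ take the $q$ different $q$-th roots of unity on
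these sets, and vanish outside $I_o$. Then $Q_0\varphi=\varphi$. We choose
$F=\varphi(\omega)e^{iN\theta}f(\theta)$, so that $\|F\|=1$ and $G=F$.

Put $b(x,\cdot)=b_j$ at the $q^{N-j}$ descendants of $o$ of height $j-N$, and
$b=0$ elsewhere. By \eqref{e:radial},
\[ \|\Op(b)u\|^2=\sum_{|j|\leq R}\Big|\int_0^\pi b_jf\,\big(e^{ij\theta}-e^{i(2N-j)\theta}\big)\dt\Big|^2. \]
The contribution of the second exponential tends to zero as $N\to\infty$. Taking
the supremum over the $b_j$, $R$ and $f$ gives the claim.

(2) Let $\Phi_{n,k}(\omega)=M_{B_k}[wF(\omega)](n+2k)$. Since
$A_k(x)\subset I_{x_k}$, formula \eqref{e:formula} gives
$|\Op(a)u(x)|\leq q^{n/2}\sum_kP_{n+k}\Phi_{n,k}$ on $I_x$. Therefore
\[ \sum_{h(x)=n}|\Op(a)u(x)|^2\leq\Big\|\sum_kP_{n+k}\Phi_{n,k}\Big\|_{L^2(\lambda)}^2
 \leq4\Big\|\sum_k\Phi_{n,k}\Big\|_{L^2(\lambda)}^2. \]
The last step is the dual form of Doob's inequality
$\|\sup_mP_m\varphi\|_2\leq2\|\varphi\|_2$: for $\varphi\geq0$ one has
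$\int\varphi\sum_kP_{n+k}\Phi_{n,k}\leq\int(\sup_mP_m\varphi)\sum_k\Phi_{n,k}$.
Summing over $n$ gives $\|\Op(a)u\|\leq2\n(\mathbf B)\|u\|$.

For the lower bound, fix a unit vector $f\in H$ and integers $R\geq0$, $N>2R$.
For $|j|\leq R$ and $k\leq R$, choose $b_{j,k}\in B_k$ such that
\[ J_{j,k}=\int_0^\pi b_{j,k}\,wf\,e^{i(j+2k)\theta}\dt \]
is nonnegative and as close as we wish to $M_{B_k}(wf)(j+2k)$. Let $a$ be the
elementary symbol equal to $b_{j,k}$ when $x$ is a descendant of $o$ of height
$n=j-N$ and $\omega\in A_k(x)$, and zero otherwise.

We take $F=\mathbf 1_{I_o}(\omega)e^{iN\theta}f(\theta)$, which has norm one. For
the vertices just described and $k\leq R$, we have $A_k(x)\subset I_o$ and
$\lambda(A_k(x))\geq\frac12q^{n+k}$. So \eqref{e:formula} gives
$\Op(a)u(x)\geq\frac12q^{n/2}\sum_kJ_{j,k}$. There are $q^{-n}$ such vertices of
height $n$, whence
\[ \|\Op(a)\|^2\geq\frac14\sum_{|j|\leq R}\Big(\sum_{k\leq R}J_{j,k}\Big)^2. \]
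It remains to take the supremum over the $b_{j,k}$, $R$ and $f$.
\end{proof}

Any symbol is the sum of $a(x,\omega_0,\theta)$ and
$a(x,\omega,\theta)-a(x,\omega_0,\theta)$. The theorem thus gives
\begin{equation}\label{e:key}
 \|\Op(a)\|\leq2\m(B_*(a))+4\sum_{k\geq0}\m(B_k(a)),
\end{equation}
where
\begin{align*}
 B_*(a)&=\{a(x,\omega_0,\cdot):x\in\T\},\\
 B_k(a)&=\{a(x,\omega,\cdot)-a(x,\omega_0,\cdot):x\in\T,\ \omega\in A_k(x)\}.
\end{align*}
Note that regularity in $\omega$ enters only at the single point $\omega_0$.

\section{Optimal conditions for continuity}\label{s:continuity}
No constant in this section depends on $q$. For a nonincreasing sequence
$\delta$, grouping the terms in dyadic blocks gives
\begin{equation}\label{e:dyadic}
 \frac12\sum_{l\geq0}\frac{\delta_l}{\sqrt{l+1}}\leq\sum_{j\geq0}2^{j/2}\delta_{2^{j+1}-2}
 \leq\sum_{j\geq0}2^{j/2}\delta_{2^j-1}\leq2\sum_{l\geq0}\frac{\delta_l}{\sqrt{l+1}}.
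\end{equation}

\subsection{An upper bound}
The next lemma follows the pattern of Bernstein's theorem on absolutely
convergent Fourier series.

\begin{lem}\label{l:widths}
If $B$ has widths at most $\delta$, then
$\m(B)\leq C\sum_l\delta_l/\sqrt{l+1}$.
\end{lem}
\begin{proof}
Suppose first that $B$ is the unit ball of a subspace
$W\subset\mathcal L^\infty$ of dimension $L$. By John's theorem (see
\cite{TJ89}), $W$ has a Hilbert norm $|\cdot|$ with
$|b|\leq\|b\|_\infty\leq\sqrt L\,|b|$. Let $(e_l)$ be an orthonormal basis.
Evaluation at a point has norm at most $\sqrt L$, so
$\sum_l|e_l(\theta)|^2\leq L$ for all $\theta$. By the Cauchy--Schwarz inequality
and Parseval's formula,
\[ \sum_nM_Bf(n)^2\leq\sum_{n,l}\Big|\int_0^\pi e_lfe^{in\theta}\dt\Big|^2
 =\sum_l\|e_lf\|_H^2\leq L\|f\|_H^2. \]
Thus $\m(B)\leq\sqrt L$.

In the general case we may assume that the series converges. Given $b\in B$,
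choose $b_j\in W_{2^j-1}$ with $\|b-b_j\|_\infty\leq\delta_{2^j-1}$. Then $b_0=0$
and $b=\sum_j(b_{j+1}-b_j)$. The $j$-th term has norm at most $2\delta_{2^j-1}$
and lies in a fixed space of dimension at most $3\cdot2^j$. Hence
$\m(B)\leq2\sqrt3\sum_j2^{j/2}\delta_{2^j-1}$, and \eqref{e:dyadic} ends the
proof.
\end{proof}

\subsection{Symbols with large operator norm}
\begin{lem}\label{l:gauss}
Let $\varphi_{k,l}\in\mathcal L^\infty$, all but finitely many of them zero, and
let $B_k=\{\sum_l\zeta_l\varphi_{k,l}:|\zeta_l|\leq1\}$. Then
$\n(\mathbf B)\geq\sum_{k,l}\|w\varphi_{k,l}\|_H$.
\end{lem}
\begin{proof}
Let $f=\sum_{|m|\leq N}\gamma_me^{-im\theta}$, where the $\gamma_m$ are
independent standard complex Gaussian variables. Then
$\mathbb E\|f\|_H^2=N+\frac12$ and
\[ M_{B_k}(wf)(n+2k)=\sum_l\Big|\int_0^\pi\varphi_{k,l}\,wf\,e^{i(n+2k)\theta}\dt\Big|. \]
The integral is a centred complex Gaussian variable of variance
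\[ \sum_{|m|\leq N}\Big|\int_0^\pi\varphi_{k,l}\,w\,e^{i(n+2k-m)\theta}\dt\Big|^2. \]
By Parseval's formula this tends to $\|w\varphi_{k,l}\|_H^2$ as $N\to\infty$,
uniformly for $|n|\leq N-\sqrt N$. Since $\mathbb E|\gamma_0|=\sqrt\pi/2$,
Jensen's inequality gives
\begin{align*}
 (N+\tfrac12)\,\n(\mathbf B)^2
 &\geq\sum_{|n|\leq N-\sqrt N}\Big(\mathbb E\sum_kM_{B_k}(wf)(n+2k)\Big)^2\\
 &\geq(2N-o(N))\,\frac\pi4\Big(\sum_{k,l}\|w\varphi_{k,l}\|_H\Big)^2.
\end{align*}
Now let $N\to\infty$.
\end{proof}

Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $0\leq\chi\leq1$. For integers
$0\leq l<L$ put $\chi_{L,l}(\theta)=\chi(L(\theta-1)-l)$, and let
\[ D_L=\Big\{\sum_{l<L}\zeta_l\chi_{L,l}:|\zeta_l|\leq1\Big\}. \]
For fixed $L$, the $\chi_{L,l}$ have disjoint supports in $(1,2)$. Every
$b\in D_L$ therefore satisfies
\begin{equation}\label{e:bump}
 |b|\leq1,\qquad\|b\|_{C^\beta}\leq C_\beta L^\beta,\qquad
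 |b(\theta)-b(\theta')|\leq C\min(1,L|\theta-\theta'|).
\end{equation}

\begin{prop}\label{p:examples}
Let $t_{k,L}\geq0$ $(k\geq0$, $L\geq1)$, all but finitely many of them zero,
satisfy $\sum_Lt_{k,L}\leq\eta_k$. There is an elementary symbol $a$ such that
$a/2$ satisfies \eqref{e:eta},
\[ a(x,\omega,\cdot)\in\sum_Lt_{k,L}D_L\ \text{ for }\omega\in A_k(x),\qquad
 \|\Op(a)\|\geq C^{-1}\sum_{k,L}t_{k,L}\sqrt L. \]
\end{prop}
\begin{proof}
As $|w|\geq\frac12$ on $(1,2)$, we have $\|w\chi_{L,l}\|_H\geq C^{-1}L^{-1/2}$.
Lemma \ref{l:gauss}, applied to the functions $t_{k,L}\chi_{L,l}$, and theorem
\ref{t:reduction}(2) give an elementary symbol with the two displayed properties.

A cylinder $\Omega_k(x,\omega)$ either lies in one $A_j(x)$ with $j<k$, or equals
$\{\omega_0\}\cup\bigcup_{j\geq k}A_j(x)$. In the first case $a(x,\cdot,\theta)$
is constant on it, and in the second it is bounded there by $\eta_k$. Hence
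$|a|\leq\eta_0$ and $|a-\E_k^xa|\leq2\eta_k$.
\end{proof}

\begin{rem}
These symbols are smooth in $\theta$, vanish near $0$ and $\pi$, and depend on
finitely many steps of $[x,\omega)$. Our estimates are thus already optimal, as
a priori inequalities, within the class $S$ of \cite{LM14}.
\end{rem}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of theorem \ref{t:main}]
\emph{Upper bounds.} Let $a\in S(\eta,\delta)$. Since
$A_k(x)\subset\Omega_k(x,\omega_0)$, the elements of $B_k(a)$ are bounded by
$2\eta_k$. They also lie within $2\delta_l$ of $W_l$. Using $\{0\}$ or $W_l$,
whichever is better, we see that $B_k(a)$ has widths at most
$(2\min(\eta_k,\delta_l))_l$. In the same way $B_*(a)$ has widths at most
$(\min(\eta_0,\delta_l))_l$. Lemma \ref{l:widths} and \eqref{e:key} give
$\|\Op(a)\|\leq C\Sigma(\eta,\delta)$.

If $a\in S_\psi(\eta)$, step functions on $l\geq1$ equal intervals approximate
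$a(x,\omega,\cdot)$ within $\psi(\frac\pi{2l})\leq\pi\psi(\frac1{l+1})$. So
$S_\psi(\eta)\subset S(\eta,\pi\delta)$ with $\delta_l=\psi(\frac1{l+1})$, and
the upper bound holds for this class too.

\emph{Lower bound for $S(\eta,\delta)$.} Fix $J$. Put
$d_{k,j}=\min(\eta_k,\delta_{2^{j+1}-2})$ if $k,j\leq J$, and $d_{k,j}=0$
otherwise. We apply proposition \ref{p:examples} with
$t_{k,2^j}=d_{k,j}-d_{k,j+1}$, the other $t_{k,L}$ being zero.

For $2^j-1\leq l\leq2^{j+1}-2$, let $W_l$ be the span of the $D_{2^m}$ with
$m<j$. Its dimension is at most $2^j-1$. If $\omega\in A_k(x)$, the distance from
$a(x,\omega,\cdot)$ to $W_l$ is at most
$\sum_{m\geq j}t_{k,2^m}=d_{k,j}\leq\delta_l$. So $a/2\in S(\eta,\delta)$.
Summation by parts gives
\[ \sum_{k,j}2^{j/2}t_{k,2^j}\geq(1-2^{-1/2})\sum_{k,j\leq J}2^{j/2}d_{k,j}. \]
By \eqref{e:dyadic}, the limit of the last sum as $J\to\infty$ is at least
$\frac12\Sigma(\eta,\delta)$.

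\emph{Lower bound for $S_\psi(\eta)$.} For $k\leq J$ let
$\psi_k=\min(\eta_k,\psi)$. Consider the function that interpolates $\psi_k$
linearly between the points $0,2^{-J},\ldots,2^{-1},1$ and is constant on
$[1,\infty)$. It is concave, nondecreasing and at most $\psi_k$. It can therefore
be written
\[ r\mapsto\sum_{j\leq J}t_{k,2^j}\min(1,2^jr),\qquad t_{k,2^j}\geq0,\qquad
 \sum_jt_{k,2^j}=\psi_k(1). \]
With these coefficients, proposition \ref{p:examples} and \eqref{e:bump} give a
symbol $a$ such that $a/C\in S_\psi(\eta)$. Moreover
\[ \sum_{m\leq J}2^{m/2}\psi_k(2^{-m})
 =\sum_jt_{k,2^j}\sum_{m\leq J}2^{m/2}\min(1,2^{j-m})\leq C\sum_j2^{j/2}t_{k,2^j}. \]
Since $\psi_k(2^{-m})=\min(\eta_k,\delta_{2^m-1})$, we conclude by summing over
$k\leq J$, letting $J\to\infty$ and using \eqref{e:dyadic}.

When $\Sigma(\eta,\delta)=\infty$, remark \ref{r:glue} provides an unbounded
operator in both cases, because the spaces $W_l$ do not depend on $J$.
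\end{proof}

\begin{proof}[Proof of theorem \ref{t:holder}]
Let $\kappa>0$, $\|a\|_{\alpha,\beta}=1$ and $t=\|a\|_\infty$. Approximating by
Taylor polynomials on intervals of equal length, we find $a\in S(\eta,\delta)$
with $\eta_k=\min(2t,(1+k)^{-\alpha})$ and $\delta_l=C_\beta(1+l)^{-\beta}$. Now
\[ \Sigma(\eta,\delta)=\int_0^{2t}\#\{k:\eta_k>r\}\sum_{l:\delta_l>r}\frac1{\sqrt{l+1}}\,dr
 \leq C\int_0^{2t}r^{-\frac1\alpha-\frac1{2\beta}}\,dr\leq C't^\kappa, \]
so the estimate follows from theorem \ref{t:main}.

Conversely, let $\Lambda\subset\N$ be finite. In proposition \ref{p:examples}
take $\eta_k=(1+k)^{-\alpha}$. Put $t_{k,L}=\eta_k$ if $k\in\Lambda$ and
$L=\lceil(1+k)^{\alpha/\beta}\rceil$, and $t_{k,L}=0$ otherwise. By
\eqref{e:bump}, the resulting symbol has $\|a\|_{\alpha,\beta}\leq C$, while
\[ \|\Op(a)\|\geq C^{-1}\sum_{k\in\Lambda}(1+k)^{-\alpha+\frac\alpha{2\beta}}
 =C^{-1}\sum_{k\in\Lambda}(1+k)^{-1-\alpha\kappa}. \]
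If $\kappa\leq0$ these sums are unbounded, and remark \ref{r:glue} applies. If
$\kappa>0$, the choice $\Lambda=\{K,\ldots,2K\}$ gives
$\|a\|_\infty\leq K^{-\alpha}$ and $\|\Op(a)\|\geq C^{-1}K^{-\alpha\kappa}$, so
the exponent is optimal.
\end{proof}

\subsection{Symbols with jumps}
\begin{prop}\label{p:X}
Let $\eta_0>0$ and let $B_X$ be the unit ball of $X$. The operator $\Op(a)$ is
bounded for every $a\in S_X(\eta)$ if and only if $\m(B_X)<\infty$ and
$\sum_k\eta_k<\infty$.
\end{prop}
\begin{proof}
By \eqref{e:key}, $\|\Op(a)\|\leq6\,\m(B_X)\sum_k\eta_k$ on this class. For the
converse we use remark \ref{r:glue}. If $\m(B_X)=\infty$, the required symbols
are given by theorem \ref{t:reduction}(1) with $B=\eta_0B_X$.

If $\sum\eta_k=\infty$, let $\varphi$ be a constant with
$\|\varphi\|_X=\frac12$. Apply lemma \ref{l:gauss} and theorem
\ref{t:reduction}(2) to $\varphi_{k,0}=\eta_k\varphi$, $k\leq K$. We obtain
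elementary symbols whose operator norms tend to infinity with $K$. They belong to
$S_X(\eta)$ by the description of cylinders in the proof of proposition
\ref{p:examples}.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:variation}]
Let $\var_pb=\sup(\sum_j|b(\theta_j)-b(\theta_{j-1})|^p)^{1/p}$, the supremum
being over finite increasing sequences, and
$\|b\|_{V^p}=\|b\|_\infty+\var_pb$. By proposition \ref{p:X}, we have to show
that $\m(B_{V^p})$ is finite exactly when $p<2$.

Let $p<2$ and choose $r>2$ with $1/p+1/r>1$. For $f\in H$ and $\xi\in\R$ put
$\Psi_\xi(t)=\int_0^tf(\theta)e^{i\xi\theta}d\theta$. We use two published
results. The first is \cite[Theorem 1.2]{OSTTW12} in $L^2$, which with
Plancherel's theorem gives
\[ \int_\R(\var_r\Psi_\xi)^2\,d\xi\leq C_r\|f\|_H^2. \]
The second is Young's inequality (\cite{You36}): for continuous $\Psi$,
\[ \Big|\int_0^\pi b\,d\Psi\Big|\leq C_{p,r}\|b\|_{V^p}\var_r\Psi. \]
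For $\xi\in[n,n+1]$, multiplication by $e^{i(n-\xi)\theta}$ is uniformly bounded
on $V^p$, and $\int bfe^{in\theta}d\theta=\int be^{i(n-\xi)\theta}d\Psi_\xi$.
Hence $M_{B_{V^p}}f(n)\leq C\var_r\Psi_\xi$. We square, integrate over
$[n,n+1]$ and sum over $n$, to get $\m(B_{V^p})<\infty$.

Let $p\geq2$. For $\eta'=(1,0,0,\ldots)$ and $\psi(t)=\sqrt t$, the series in
theorem \ref{t:main} diverges. So $S_\psi(\eta')$ contains a symbol with
unbounded operator. Since $C^{1/2}\subset V^p$, a nonzero multiple of this symbol
lies in $S_{V^p}(\eta')$. Proposition \ref{p:X} then forces
$\m(B_{V^p})=\infty$.

The maximal inequality follows from theorem \ref{t:reduction}(1), applied to
$b(x,\cdot)=\mathbf 1_{[t(x),\pi]}$ for an arbitrary function $t:\T\to[0,\pi]$.
These functions of $\theta$ have norm at most $2$ in $V^1$.
\end{proof}

\section{Decay of the kernel and double symbols}\label{s:double}
For double symbols, pointwise bounds on the kernel give the optimal result. We
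first recall a radial estimate that goes back to Haagerup (\cite{Haa79}).

\begin{lem}\label{l:radial}
Let $\rho_n\geq0$. The operator with kernel $q^{-d(x,y)/2}\rho_{d(x,y)}$ has norm
between $\frac12\sum_n(n+1)\rho_n$ and $\sum_n(n+1)\rho_n$.
\end{lem}
\begin{proof}
By monotone convergence we may take $\rho$ finitely supported. The
Fourier-Helgason transform turns the operator into multiplication by
$\sum_yq^{-d(o,y)/2}\rho_{d(o,y)}z^{h_\omega(y)}$. This function is independent
of $\omega$ and continuous in $\theta$, and its modulus is largest at $\theta=0$.
Counting the vertices of each height on a sphere, we find that its value there is
$\rho_0+\sum_{n\geq1}\big(2+(n-1)(1-q^{-1})\big)\rho_n$.
\end{proof}

In this section we write $t_j=(1+j)^{-\alpha}$ and $L_j=(1+j)^{\alpha/\beta}$.
The next proposition sharpens the kernel estimate of \cite{LM14}, itself adapted
from \cite{CS99}, and uses the same partition of the boundary.

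\begin{prop}\label{p:kernel}
Let $2<\gamma<\min(3,\beta)$ and $n=d(x,y)$. Then
$|K_c(x,y)|\leq C\|c\|_{\alpha,\beta}\,q^{-n/2}\rho_n$, where
\[ \rho_n=(1+n)^{-\gamma}+\sum_{j=0}^nt_j\Big(1+\frac{|n-2j|}{L_j}\Big)^{-\gamma}. \]
Moreover, for $1\leq r<\gamma-1$,
\begin{equation}\label{e:moment}
 \sum_n(1+n)^r\rho_n\leq C\sum_jt_jL_j(1+j+L_j)^r.
\end{equation}
\end{prop}
\begin{proof}
Let $f\in C^\gamma[0,\pi]$. Since $w(0)=w(\pi)=0$, the two functions
\[ f(|\theta|)w(\theta)\qquad\text{and}\qquad\mathbf 1_{[0,\pi]}(\theta)f(\theta)|w(\theta)|^2
 \qquad(|\theta|\leq\pi) \]
are $C^1$ on the circle and $C^\gamma$ on each half of it. Their second
derivatives are piecewise H\"older of order $\gamma-2<1$, and so have $L^1$
modulus of continuity $O(t^{\gamma-2})$. The $m$-th Fourier coefficients of both
functions are therefore $O(\|f\|_{C^\gamma}(1+|m|)^{-\gamma})$.

Assume $\|c\|_{\alpha,\beta}=1$. Choose $\omega_y\in E_n(x,y)$ and write
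$c(x,y,\omega,\cdot)=f+f_\omega$, with $f=c(x,y,\omega_y,\cdot)$. By
\eqref{e:spherical}, the contribution of $f$ to $K_c(x,y)$ is
\[ q^{-n/2}\int_{-\pi}^\pi f(|\theta|)w(\theta)e^{in\theta}\dt
 =O\big(q^{-n/2}(1+n)^{-\gamma}\big). \]
For $\omega\in E_j(x,y)\subset\Omega_j(x,\omega_y)$ we have
$\|f_\omega\|_\infty\leq2t_j$ and $\|f_\omega\|_{C^\beta}\leq2$. Interpolation of
H\"older norms gives
$\|f_\omega\|_{C^\gamma}\leq Ct_j^{1-\gamma/\beta}=Ct_jL_j^\gamma$. Using the
supremum bound for $|m|\leq L_j$ and the Fourier decay otherwise, we get
\[ \Big|\int_0^\pi f_\omega e^{im\theta}d\mu\Big|\leq Ct_j(1+|m|/L_j)^{-\gamma}. \]
With \eqref{e:Ej} and $m=2j-n$, this proves the kernel bound.

For \eqref{e:moment}, use $1+n\leq2(1+j+L_j)(1+|n-2j|/L_j)$ and
$\sum_{m\in\Z}(1+|m|/L_j)^{r-\gamma}\leq CL_j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:double}]
The two inequalities of the theorem say exactly that
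\begin{equation}\label{e:series}
 \sum_jt_jL_j(1+j+L_j)<\infty.
\end{equation}
They imply $\beta>2$. Sufficiency then follows from proposition \ref{p:kernel}
with $r=1$ and lemma \ref{l:radial}.

For necessity, let $n=d(x,y)$ and $\omega\in E_j(x,y)$, and define
\[ c(x,y,\omega,\theta)=\begin{cases}
 t_j\,\chi(\theta)\,e^{i(n-2j)\theta}&\text{if }0\leq n-2j\leq L_j,\\
 0&\text{otherwise.}\end{cases} \]
The $C^\beta$ norm in $\theta$ is at most $Ct_jL_j^\beta=C$. On a cylinder
$\Omega_k(x,\omega)$, the index $j$ is either constant or at least $k$. Hence
$|c-\E_k^xc|\leq2t_k$, and $\|c\|_{\alpha,\beta}<\infty$.

By \eqref{e:Ej} the phases cancel in the kernel, and
\[ K_c(x,y)\geq C^{-1}q^{-n/2}\sum_{j:\,0\leq n-2j\leq L_j}t_j. \]
Lemma \ref{l:radial} now gives
\[ \|\Opd(c)\|\geq C^{-1}\sum_jt_j\sum_{0\leq m\leq L_j}(2j+m+1), \]
which is infinite when \eqref{e:series} fails.
\end{proof}

\section{Adjoint and product in the optimal range}\label{s:adjoint}
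\begin{lem}\label{l:commutator}
If $\varphi$ is a function on $\T$ with $|\varphi|\leq1$ and
$|\varphi(x)-\varphi(y)|\leq\eps\,d(x,y)$, then
$\|[\Op(a),\varphi]\|\leq C\sqrt\eps\,\|a\|_{4,4}$.
\end{lem}
\begin{proof}
The commutator has kernel $K_a(x,y)(\varphi(y)-\varphi(x))$, and
$|\varphi(y)-\varphi(x)|\leq\sqrt{2\eps\,d(x,y)}$. Apply lemma \ref{l:radial} and
proposition \ref{p:kernel} with $\alpha=\beta=4$, $\gamma=11/4$ and $r=3/2$. The
terms on the right of \eqref{e:moment} are then $O((1+j)^{-3/2})$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:calculus}]
Note that $\alpha>1$ and $\beta>1/2$. Let $L\geq1$ be an integer.

We first show that $b$ is almost independent of $\omega$. Given $x$ and
$\omega\neq\omega_0$, there is a vertex $y$ with $d(x,y)=L$ at distance at least
$L$ from the geodesic $(\omega,\omega_0)$. Then $\omega\in\Omega_L(y,\omega_0)$,
and comparison with the values of $b$ at $y$ gives
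\begin{equation}\label{e:rigid}
 |b(x,\omega,\theta)-b(x,\omega_0,\theta)|\leq2\eps L+2L^{-\alpha}.
\end{equation}

Fix a linear extension operator from $[0,\pi]$ to the circle that is bounded in
both $C^0$ and $C^\beta$. Let $\Pi_Lf$ be the Fej\'er mean of order $L$ of the
extension of $f$. The operators $\Pi_L$ are uniformly bounded in $C^0$ and in
$C^\beta$, and on $[0,\pi]$
\[ \|f-\Pi_Lf\|_\infty\leq CL^{-1/2}\|f\|_{C^\beta},\qquad
 \|\Pi_Lf\|_{C^4}\leq CL^4\|f\|_\infty. \]
Define
\[ a_L=\Pi_L\E_L^xa,\qquad
 b_L(x,\theta)=\Pi_L[b(x,\omega_0,\cdot)](\theta)=\sum_{|j|\leq L}\varphi_j(x)e^{ij\theta}. \]
These symbols are uniformly bounded for $\|\cdot\|_{\alpha,\beta}$. By
\eqref{e:rigid} they differ from $a$ and $b$ by $O(L^{-1/2}+\eps L)$ in the
supremum norm. Theorem \ref{t:holder} and remark \ref{r:osc} show that replacing
$a,b$ by $a_L,b_L$ changes the two remainders by $O((L^{-1/2}+\eps L)^\kappa)$ in
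operator norm.

The operators $U_j=\Op(e^{ij\theta})$ are unitary, with $U_j^*=U_{-j}$. By
\eqref{e:Op},
\begin{align*}
 \Op(b_L)^*-\Op(\overline{b_L})&=\sum_{|j|\leq L}[U_{-j},\overline{\varphi_j}],\\
 \Op(a_L)\Op(b_L)-\Op(a_Lb_L)&=\sum_{|j|\leq L}[\Op(a_L),\varphi_j]\,U_j.
\end{align*}
The functions $\varphi_j$ are bounded by $C$ and are $C\eps$-Lipschitz. Both
$\|a_L\|_{4,4}$ and $\|e^{ij\theta}\|_{4,4}$ are $O(L^4)$. By lemma
\ref{l:commutator}, the two sums have norm $O(L^5\sqrt\eps)$.

The remainders are thus bounded by $C(L^{-1/2}+\eps L)^\kappa+CL^5\sqrt\eps$. The
choice $L=\lceil\eps^{-1/11}\rceil$ gives the result.
\end{proof}

\end{document}
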